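\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defin*}{Definition}

\begin{document}
\title{Poisson behavior of Bernoulli convolutions\\ for every parameter}
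\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta>1$ be any real number and let $x=\sum\pm\beta^{-n}$, where the signs are independent and their laws may vary with $n$ but do not degenerate. We show that $x$ is almost surely Poisson generic in base $b$, in the sense of Peres--Weiss, unless $\beta$ is both an integer and a rational power of $b$. No Diophantine condition is needed. In particular, for every $\lambda\in(1/2,1)$, almost every point of the Bernoulli convolution $\nu_\lambda$ is Poisson generic in every base. The result extends to self-similar measures with commensurable positive contraction ratios, and it also gives the exponential law for the gaps of $b^nx \bmod 1$.
\end{abstract}

\section{Introduction}

Normality of a real number concerns the frequencies of words of fixed length in its expansion. Rudnick proposed a finer test, in which the words are so long that each is expected to appear only about once. Fix an integer $b\ge2$, let $x_1x_2\ldots$ be the base-$b$ digits of the fractional part of $x$, and let $W_k$ be uniform in $\{0,\dots,b-1\}^k$. For bounded $S\subseteq(0,\infty)$ put
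\[
M_k^x(S)=\#\{j\in\N\cap b^kS : x_j\ldots x_{j+k-1}=W_k\}.
\]
Following Peres and Weiss, we call $x$ \emph{Poisson generic in base $b$} if the point processes $M_k^x$ converge in distribution to the Poisson process of unit intensity. Taking only $S=(0,1]$ gives the weaker notion of \emph{simple} Poisson genericity.

Peres and Weiss proved that Lebesgue-almost every number is Poisson generic, and that this property is strictly stronger than normality (see \cite{ABM}, and \cite{ABC} for exponentially mixing numeration systems). Rudnick's definition was motivated by his theorem with Zaharescu \cite{RZ}, by which the points $b^nx \bmod 1$ have Poisson spacings for Lebesgue-almost every $x$.

Hochman and Paviato \cite{HP} asked which singular measures have the same behavior. They considered independent signs $X_n$ with $\P(X_n=1)=1/2+\gamma_n$ and found a threshold. The sequence $(X_n)$ is almost surely simply Poisson generic if $\gamma_n=O(\log^{-c}n)$ with $c>1/2$, and this can fail if $c<1/2$. Up to a shift and a renaming of symbols, $(X_n)$ is the binary expansion of $\sum X_n2^{-n}$. Here we study
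\[
x=\sum_{n\ge1}X_n\beta^{-n}
\]
for an arbitrary real $\beta>1$. When $\gamma_n=0$, the law of $x$ is the Bernoulli convolution $\nu_{1/\beta}$. Two things are known about such measures.
\begin{enumerate}[(i)]
\item Normality is well understood. Extending work of Cassels \cite{Cas}, Schmidt \cite{Sch} and Hochman--Shmerkin \cite{HS}, Algom, Baker and Shmerkin \cite{ABS} showed that typical points of a non-atomic self-similar measure are normal in base $b$ if some contraction ratio is multiplicatively independent of $b$. Their ergodic proof gives no rate, whereas Poisson statistics depend on the distribution of $N$ orbit points at scale $1/N$. Effective equidistribution and finer statistics are among the open problems discussed in \cite{Alg}.
\item The usual source of rates is Fourier decay. The measure $\nu_{1/\beta}$ has power decay for all $\beta$ outside a set of dimension zero \cite{Erd40,Kah}. But it has no decay when $\beta>1$ is a non-integer Pisot number \cite{Erd39}, and no power decay when $\beta$ is a Salem number \cite{Kah}. Recently Chow and Yu \cite{CY} proved strong averaged decay along the frequencies $hb^n$ for missing-digit measures in a prime base, and deduced Velani's conjecture. Theirs is the work closest to ours. It uses congruences modulo powers of the base, which are not available for a real $\beta$.
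\end{enumerate}

Our main result covers every $\beta$. It shows that the threshold of \cite{HP} can only arise in the following situation: we call the pair $(\beta,b)$ \emph{exceptional} if $\beta$ is an integer and $\log\beta/\log b\in\Q$.

\begin{thm}\label{thm:main}
Let $\beta>1$ be real and $b\ge2$ an integer, with $(\beta,b)$ not exceptional. Let $x$ be a random number of one of the following types.
\begin{enumerate}[(a)]
\item $x=\sum_{n\ge1}X_n\beta^{-n}$, where the $X_n$ are independent and uniformly bounded, and there are $u\ne v$ and $p>0$ such that $\P(X_n=u)\ge p$ and $\P(X_n=v)\ge p$ for all $n$.
\item The law of $x$ is a non-atomic self-similar measure, with positive weights, for finitely many maps $t\mapsto\beta^{-l_j}t+a_j$. Here $a_j\in\R$, and the $l_j\in\N$ have greatest common divisor $1$.
\end{enumerate}
Then almost surely $x$ is Poisson generic in base $b$. Moreover, if $g_1,\dots,g_N$ are the gaps between the points $bx,\dots,b^Nx$ of $\R/\Z$, then almost surely
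\[
\frac1N\#\{i\le N: Ng_i>t\}\longrightarrow e^{-t}\qquad\text{for all }t>0.
\]
\end{thm}

\begin{cor}
For every $\lambda\in(1/2,1)$, $\nu_\lambda$-almost every point is Poisson generic in every base. The same holds for $\sum X_n\lambda^n$ whenever the biases of the signs satisfy $\sup|\gamma_n|<1/2$.
\end{cor}

\begin{remark}
Every exceptional pair has to be excluded. For such a pair, take $X_n\in\{0,1\}$ with $\P(X_n=1)=1/3$. Then $x$ is not normal in base $\beta$, hence not normal in base $b$ \cite{Sch}, hence not Poisson generic in base $b$. We do not treat self-similar measures with incommensurable contraction ratios.
\end{remark}

The theorem rests on an arithmetic estimate. Let $\|\cdot\|$ be the distance to $\Z$. For $\xi>0$, let $\langle\xi\rangle$ be the element of $[1,\beta)$ of the form $\xi\beta^j$ with $j\in\Z$.

\begin{thm}\label{thm:estimate}
Let $(\beta,b)$ be non-exceptional and let $A,\kappa>0$. The following holds for all large integers $L$ and all $\xi>0$. Among any $L$ consecutive integers $n$, all but at most $L/\log L$ are such that $y=\langle\xi b^n\rangle$ satisfies
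\begin{equation}\label{eq:good}
\sum_{1\le h\le L^A}\exp\Bigl(-\kappa\sum_{i=0}^{L}\|hy\beta^i\|^2\Bigr)\le\exp\Bigl(-\frac\kappa3\sqrt{\log L}\Bigr).
\end{equation}
\end{thm}

The proof is a dichotomy at each scale $L$. If \eqref{eq:good} fails for even one $y$, then many polynomials take almost the same value at $\beta$. We deduce that $\beta$ is extremely close to an algebraic number $\eta$ at which polynomials with bounded coefficients take few values. This step combines the Erd\H{o}s--Kahane count \cite{Erd40,Kah} with the pigeonhole method of Thue and Pisot (see \cite{Sal}); passing from near collisions to algebraic approximants is also familiar from the dimension theory of Bernoulli convolutions \cite{BV}. The new point is to use the many values of $h$ as coefficients.

If such an $\eta$ exists, each large term in \eqref{eq:good} yields a sparse expansion in powers of $\eta$, and a branching argument shows that few $n$ can admit one. That argument uses Lenstra's gap principle \cite{Len} and, like \cite{Ste,CY}, exploits long gaps in an expansion. It has to be uniform in the degree of $\eta$, which may be as large as a power of $L$.

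Section~\ref{sec:setup} collects notation and tools, and Section~\ref{sec:poisson} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:estimate}. Sections~\ref{sec:structure} and~\ref{sec:sparse} treat the two sides of the dichotomy, which proves Theorem~\ref{thm:estimate} when $\log\beta/\log b\notin\Q$. Section~\ref{sec:roots} handles the remaining $\beta$.

\section{Setup and notation}\label{sec:setup}

We write $e(t)=e^{2\pi it}$. The letters $C,c$ denote positive constants that may change from line to line and depend only on the fixed data. For $z\in\R$ and an interval $I$, the \emph{cost} of $z$ on $I$ is
\[
\cE(z;I)=\sum_{i\in I\cap\Z}\|z\beta^i\|^2 .
\]

\subsection{The measures}

We use only the following property of $x$. There are a filtration $(\cF_r)_{r\ge0}$ with $\cF_0$ trivial, $\cF_r$-measurable variables $x^{(r)}$, and constants $\kappa,\tau>0$ and $r_0\in\N$, such that for all $r\ge0$ and $\xi\in\R$,
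\begin{equation}\label{eq:regular}
|x-x^{(r)}|\le C\beta^{-r},\qquad
\bigl|\E[e(\xi x)\mid\cF_r]\bigr|\le\exp\Bigl(-\kappa\sum_{j>r+r_0}\|\tau\xi\beta^{-j}\|^2\Bigr).
\end{equation}
In case (a), take $\cF_r=\sigma(X_1,\dots,X_r)$ and $\tau=|u-v|$. Then \eqref{eq:regular} follows from
\[
|\E e(tX_n)|\le1-2p+2p|\cos\pi\tau t|\le\exp(-4p\|\tau t\|^2).
\]
In case (b), the Fourier bound for $r=0$ is due to Varj\'u and Yu \cite[Theorem 1.5 and Lemma 4.1]{VY}. For general $r$, write $x$ as the limit of a random composition of the maps, and let $\cF_r$ record the maps up to the first time that their composition has ratio at most $\beta^{-r}$. Given $\cF_r$, the law of $x$ is an affine copy of the original law with ratio $\beta^{-r'}$, where $r\le r'\le r+\max l_j$. This gives \eqref{eq:regular}.

\subsection{Numbers of small cost}

The next lemma is the Erd\H{o}s--Kahane argument.

\begin{lem}\label{lem:EK}
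Let $i_0<i_1$ be integers, $Z\ge1$, $w\ge0$ and $0<\rho\le1$. The set of $z$ with $|z|\beta^{i_0}\le Z$ and $\cE(z;[i_0,i_1])\le w$ is covered by
\[
4Z\exp\bigl(C\rho(i_1-i_0)+Cw\log(1/\rho)\bigr)
\]
or fewer intervals of length $\beta^{-i_1}$, where $C$ depends only on $\beta$.
\end{lem}

\begin{proof}
Write $z\beta^i=K_i+\eps_i$ with $K_i\in\Z$ and $|\eps_i|\le1/2$. It suffices to count the possible values of $K_{i_1}$. There are at most $4Z$ choices for $K_{i_0}$. Since $K_{i+1}-\beta K_i=\beta\eps_i-\eps_{i+1}$, there are at most $\beta+2$ choices for $K_{i+1}$ given $K_i$. There is only one if $|\eps_i|,|\eps_{i+1}|<1/(2\beta+2)$, and this condition fails for at most $s=8(\beta+1)^2w$ indices $i$. With $n=i_1-i_0$, the count is at most
\[
4Z\sum_{j\le s}\binom nj(\beta+2)^j\le4Z\rho^{-s}\bigl(1+(\beta+2)\rho\bigr)^n.\qedhere
\]
\end{proof}

Selberg's majorants and minorants \cite[Chapter 1]{Mon} show that for a random point $Y$ of $\R/\Z$, an arc $I$ and an integer $H\ge1$,
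\begin{equation}\label{eq:selberg}
\bigl|\P(Y\in I)-|I|\bigr|\le\frac1H+2\Bigl(|I|+\frac1H\Bigr)\sum_{h=1}^H|\E e(hY)|.
\end{equation}

\begin{lem}\label{lem:frostman}
If $x$ satisfies \eqref{eq:regular}, there is $s\in(0,1)$ such that $\P(\|\xi x-t\|\le\delta)\le C\delta^s$ for all large $\xi$, all $t\in\R$ and all $\delta\in(0,1/2)$.
\end{lem}

\begin{proof}
Let $H=\lceil1/\delta\rceil$, $n=\lceil\log H/\log\beta\rceil$ and $z=\langle\tau\xi\rangle$. For large $\xi$, \eqref{eq:regular} gives $|\E e(h\xi x)|\le\exp(-\kappa\cE(hz;[-n,0]))$. Apply Lemma~\ref{lem:EK} with $Z=\beta$ and $w=\eps n$, choosing first $\rho$ and then $\eps$ small. It shows that at most $CH^{1/2}$ integers $h\le H$ have $\cE(hz;[-n,0])\le\eps n$. Hence $\sum_{h\le H}|\E e(h\xi x)|\le CH^{1/2}+He^{-\kappa\eps n}\le CH^{1-s}$ for some $s\in(0,1)$. Now use \eqref{eq:selberg}.
\end{proof}

\subsection{Heights}

For an algebraic number $\eta$ of degree $d$, let $\hgt(\eta)$ be its absolute logarithmic height and $M(\eta)=e^{d\hgt(\eta)}$ its Mahler measure. For a Laurent polynomial $f$, let $\|f\|_1$ be the sum of the absolute values of its coefficients. We use the following standard facts \cite[Chapter 3]{Wal}, in which $0\ne f\in\Z[X]$.
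\begin{enumerate}[(H1)]
\item We have $\hgt(\alpha\alpha')\le\hgt(\alpha)+\hgt(\alpha')$, $\hgt(\alpha^j)=|j|\hgt(\alpha)$, and $\hgt(f(\eta))\le\deg f\cdot\hgt(\eta)+\log\|f\|_1$.
\item The product of the moduli of the roots of $f$ outside the unit disc, counted with multiplicity, is at most $\|f\|_1$. If $f(\eta)=0$, then $M(\eta)\le\|f\|_1$.
\item (Liouville) If $f(\eta)\ne0$, then $|f(\eta)|\ge\|f\|_1^{-d}M(\eta)^{-\deg f}$.
\item (Mahler \cite{Mah}) Distinct conjugates of $\eta$ are at least $d^{-(d+2)/2}M(\eta)^{1-d}$ apart.
\end{enumerate}

We also need Lenstra's gap principle \cite{Len}.

\begin{lem}\label{lem:gap}
Let $f=f^-+f^+$ be integer Laurent polynomials, where all exponents of $f^-$ are at most $a$ and all exponents of $f^+$ are at least $a+G$. If $f(\eta)=0$ and $G\hgt(\eta)>\log\|f\|_1$, then $f^-(\eta)=f^+(\eta)=0$.
\end{lem}

\begin{proof}
Let $\zeta=\eta^{-a}f^-(\eta)=-\eta^{-a}f^+(\eta)$. At a place $v$ of $\Q(\eta)$, use the first expression if $|\eta|_v\ge1$ and the second otherwise. This gives $|\zeta|_v\le\min(1,|\eta|_v)^G$, with an extra factor $\|f\|_1$ if $v$ is archimedean. If $\zeta\ne0$, the product formula yields $0\le\log\|f\|_1-G\hgt(\eta)$, a contradiction.
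\end{proof}

\section{Convergence to Poisson}\label{sec:poisson}

In this section we assume Theorem~\ref{thm:estimate}, and we let $x$ and $(\beta,b)$ be as in Theorem~\ref{thm:main}. Both conclusions come from one statement about avoiding a random arc.

\begin{prop}\label{prop:void}
Fix $t,t'>0$. For each large $N$, let $\cS_N\subseteq[0,t'N]$ be a set of integers. Let $I$ be a random half-open arc of length $t/N$, independent of $x$, such that $\P(z\in I)\le t/N$ for every $z\in\R/\Z$. Put
\[
\Phi_N(x)=\P(b^nx\notin I\text{ for all }n\in\cS_N\mid x).
\]
Then $\Phi_N(x)-e^{-t|\cS_N|/N}\to0$ almost surely along any sequence $(N_j)$ such that $\log N_j\ge\sqrt j$ for large $j$.
\end{prop}

\begin{proof}
Let $L=\lfloor N^{s/2}\rfloor$, with $s$ as in Lemma~\ref{lem:frostman}, and fix an integer $A$ with $L^A\ge N^2$. Let $\rho=\exp(-c\sqrt{\log N})$ with $c$ small, and let $C_0$ be a large constant. By Theorem~\ref{thm:estimate}, all but $o(N)$ integers $n\in[0,t'N]$ are at least $C_0L$ and are such that $\langle\tau b^n\rangle$ satisfies \eqref{eq:good}. Deleting one element of $\cS_N$ changes $\Phi_N$ by at most $t/N$. So we may assume that every $n\in\cS_N$ has these two properties.

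Let $V$ be a fixed union of at most two arcs, with $|V|\le2t/N$, and let $E_n=\{b^nx\in V\}$. Fix $n\in\cS_N$. Write $\langle\tau b^n\rangle=\tau b^n\beta^{-r_n}$ and put $r=r_n-L-r_0-1\ge0$. By \eqref{eq:regular} and \eqref{eq:good}, $\sum_{h\le N^2}|\E[e(hb^nx)\mid\cF_r]|\le\rho$. Hence \eqref{eq:selberg} gives
\begin{equation}\label{eq:conditional}
\P(E_n\mid\cF_r)=|V|+O(\rho/N).
\end{equation}

We now use a telescoping argument familiar from the study of hitting times (see \cite{GS}). Let $F_n$ be the event that no $E_{n'}$ occurs with $n'\in\cS_N$ and $n'<n$. Define $F_n'$ in the same way, using only $n'\le n-C_0L$. For these $n'$ we have $b^{n'}|x-x^{(r)}|\le e^{-L}$. Apply Lemma~\ref{lem:frostman} at the endpoints of $V$. It shows that replacing $x$ by $x^{(r)}$ changes $F_n'$ by an event of probability at most $CNe^{-sL}$, and the new event lies in $\cF_r$. Thus \eqref{eq:conditional} gives
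\[
\P(E_n\cap F_n')=|V|\,\P(F_n')+O(\rho/N).
\]
Also $\P(F_n'\setminus F_n)=O(L/N)$, again by \eqref{eq:conditional}. Therefore
\[
\P(F_n\setminus E_n)=(1-|V|)\P(F_n)+O\Bigl(\frac\rho N+\sum_{\substack{n'\in\cS_N\\0<n-n'<C_0L}}\P(E_n\cap E_{n'})\Bigr).
\]
Iterating over $n\in\cS_N$, we obtain
\begin{equation}\label{eq:telescope}
\P(b^nx\notin V\text{ for all }n\in\cS_N)=(1-|V|)^{|\cS_N|}+O(\rho+\Delta(V)),
\end{equation}
where $\Delta(V)$ is the sum of $\P(E_n\cap E_{n'})$ over $n,n'\in\cS_N$ with $0<n-n'<C_0L$.

Take $V=I$ or $V=I\cup I'$, where $I'$ is an independent copy of $I$. Two given points $z,z'$ both lie in $V$ with probability $O(1/N)$, and with probability $O(1/N^2)$ if $\|z-z'\|>t/N$. Lemma~\ref{lem:frostman} with $\xi=b^n-b^{n'}$ then gives $\E\Delta(V)\le CNL\cdot N^{-1-s}=O(\rho)$. The arcs $I$ and $I'$ meet with probability $O(1/N)$. Averaging \eqref{eq:telescope} over $V$, we get
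\[
\E\Phi_N=e^{-t|\cS_N|/N}+O(\rho),\qquad\E\Phi_N^2=e^{-2t|\cS_N|/N}+O(\rho).
\]
So $\Phi_N$ has variance $O(\rho)$, which is summable along $(N_j)$. The claim follows from Chebyshev's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Kallenberg's criterion (\cite[Theorem 4.18]{Kal}, used in the same way in \cite{ABM}), $x$ is Poisson generic provided that
\[
\E M_k^x(S)\to|S|\qquad\text{and}\qquad\P(M_k^x(S)=0)\to e^{-|S|}
\]
for every finite union $S$ of bounded intervals with rational endpoints. Here only $W_k$ is random. The first limit holds for every $x$. The word $W_k$ occurs at position $j$ exactly when $b^{j-1}x$ lies in the corresponding $b$-adic arc of length $b^{-k}$. So Proposition~\ref{prop:void}, with $N=b^k$ and $t=1$, gives the second limit almost surely for each of the countably many sets $S$.

For the gaps, take $I=[z,z+t/N)$ with $z$ uniform, and $\cS_N=\{1,\dots,N\}$. Then $\Phi_N$ equals
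\[
\Psi_N(t)=\frac1N\sum_{i\le N}\max(Ng_i-t,0),
\]
which is convex and $1$-Lipschitz in $t$. With $N_j=\lceil e^{\sqrt j}\rceil$, almost surely $\Psi_{N_j}(t)\to e^{-t}$ for all rational $t>0$, and hence for all $t>0$. For $N_j\le N\le N_{j+1}$ we have
\[
\Psi_{N_{j+1}}(tN_{j+1}/N)\le\Psi_N(t)\le\Psi_{N_j}(tN_j/N).
\]
Since $N_{j+1}/N_j\to1$, it follows that $\Psi_N(t)\to e^{-t}$. By convexity the right derivatives converge as well, and this is the claim.
\end{proof}

\section{Failure of the estimate forces structure}\label{sec:structure}

From now on $A$ and $\kappa$ are fixed, $L$ is large, and
\[
\ell=\log L,\qquad H=L^A,\qquad R=\lceil\exp(\ell^{1/10})\rceil.
\]
Thus $R$ exceeds every fixed power of $\ell$ and is smaller than every fixed positive power of $L$. For a finite set $T$ of non-negative integers and a finite set $\cD\subset\N$, let $\cP(T,\cD)$ be the set of the $(2|\cD|)^{|T|}$ polynomials $\sum_{u\in T}\pm h_uX^u$ with $h_u\in\cD$. Write $T_U=\{0,\dots,U-1\}$ and $[B]=\{1,\dots,B\}$.

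\begin{defin*}
We say that $\beta$ is \emph{$(L,B)$-structured} if there are an integer $U\in[\sqrt L,L/R^4]$ and a real algebraic number $\eta$ with
\[
|\beta-\eta|\le e^{-R^4U},\qquad\deg\eta\le U/R,
\]
and a set containing at least half of the polynomials in $\cP(T_U,[B])$ on which $Q\mapsto Q(\eta)$ takes at most $B^{U/2}$ values.
\end{defin*}

\begin{prop}\label{prop:structure}
There is $B_*=B_*(\beta,A,\kappa)$ with the following property. If $L$ is large and \eqref{eq:good} fails for some $y\in[1,\beta)$, then $\beta$ is $(L,B)$-structured for some $B\le B_*$.
\end{prop}

\subsection{Two lemmas}

The first lemma shows that small cost makes the values of polynomials cluster.

\begin{lem}\label{lem:cluster}
Let $U\ge\sqrt L$ and $S\ge2$ be integers, $z\in[1,\beta H]$, and $T\subseteq T_U$. Let $\cD$ be a non-empty set of positive integers $h\le H$, each satisfying $\cE(hz;[U,2SU])\le W$. Then there is a union of at most
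\[
\exp\bigl(C_1(U+|T|W\log S)\bigr)
\]
intervals of length $\beta^{-SU}$ that contains $Q(\beta)$ for at least half of the $Q\in\cP(T,\cD)$. Here $C_1\ge1$ depends only on $\beta$.
\end{lem}

\begin{proof}
Choose $Q=\sum\pm h_uX^u$ uniformly. Modulo $1$, the number $zQ(\beta)\beta^i$ equals $\sum_{u\in T}\pm\eps_{u,i}$, where $|\eps_{u,i}|=\|h_uz\beta^{i+u}\|$. The signs are independent, so $\E\|zQ(\beta)\beta^i\|^2\le\sum_u\E\eps_{u,i}^2$. Summing over $i$ gives $\E\,\cE(zQ(\beta);[U,SU])\le|T|W$. Hence this cost is at most $2|T|W$ for at least half of the $Q$. Also $|zQ(\beta)|\beta^U\le\beta^{3U}$. Apply Lemma~\ref{lem:EK} with $\rho=1/S$, and divide by $z\ge1$.
\end{proof}

The second lemma shows that a large Mahler measure keeps many values distinct.

\begin{lem}\label{lem:free}
Let $\eta\ge\sqrt\beta$ be algebraic, with $M(\eta)\le2HL$ and $\deg\eta\le U/R$, where $U\le L$. There is $T\subseteq T_U$ with $|T|\ge cU\log M(\eta)/\ell$ such that no non-zero integer polynomial supported on $T$, with coefficients at most $2H$ in modulus, vanishes at $\eta$.
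\end{lem}

\begin{proof}
Let $d=\deg\eta$ and $m=\log M(\eta)\ge\frac12\log\beta$. Let $G$ be the least power of $2$ with $M(\eta^G)>2HL$. Since $M(\alpha^2)\le M(\alpha)^2$, we have $M(\eta^G)\le(2HL)^2$. Put $k=[\Q(\eta):\Q(\eta^G)]\le\min(G,d)$. Then $\log M(\eta^G)=Gm/k$. Hence $G/k\le C\ell/m$, and $G\le Cd\ell\le U/2$. The set
\[
T=\{r+Gj:0\le r<k,\ 0\le j<\lfloor U/G\rfloor\}
\]
has at least $kU/(2G)\ge cUm/\ell$ elements.

A polynomial supported on $T$ has the form $\sum_{r<k}X^rf_r(X^G)$. If it vanishes at $\eta$, then every $f_r$ vanishes at $\eta^G$, because $1,\eta,\dots,\eta^{k-1}$ are linearly independent over $\Q(\eta^G)$. Since $\|f_r\|_1\le2HL<M(\eta^G)$, (H2) forces $f_r=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}

Let $\cH_w=\{1\le h\le H:\cE(hy;[0,L])\le w\}$. One of the following holds.
\begin{enumerate}[(I)]
\item $\cH_w\ne\emptyset$ for $w=\sqrt\ell$.
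\item $|\cH_w|\ge e^{\kappa w/2}$ for some $w\ge\sqrt\ell$.
\end{enumerate}
Indeed, otherwise the left side of \eqref{eq:good} would be at most the sum of $e^{\kappa w/2-\kappa(w-1)}$ over integers $w\ge\sqrt\ell$, and \eqref{eq:good} would hold. Fix such a $w$, and put $\theta=w/\ell$ and $B_0=\lceil e^{4C_1}\rceil$. By the \emph{mean cost} of an interval $I$ we mean the average of $\cE(hy;I)$ over $h\in\cH_w$.

\medskip\noindent\emph{Step 1: an algebraic approximant.}
The interval $[\sqrt L,L]$ contains at least $c\ell/\log R$ disjoint intervals $[U_1,2R^{10}U_1]$ with $U_1\in\N$. Fix one whose mean cost is at most $C\theta\log R$. We apply Lemma~\ref{lem:cluster} with $U=U_1$, $S=R^{10}$ and $T=T_{U_1}$.

In case (I), take $z=h_0y$, where $h_0\in\cH_w$ has at most the mean cost, and take $\cD=[B_0]$. Since $\|jt\|\le j\|t\|$, we may take $W=CB_0^2\theta\log R$, and then $W\log S=O(\ell^{-3/10})$. In case (II), take $z=y$ and let $\cD$ be the set of $h\in\cH_w$ with at most twice the mean cost. Then $W\log S\le C\theta\ell^{1/5}$, while $2|\cD|\ge e^{\kappa\theta\ell/2}$ and $\theta\ell\ge\sqrt\ell$.

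In both cases $\log|\cD|>C_1(1+W\log S)$, so two of the polynomials have their values in the same interval. Their difference $f\ne0$ satisfies
\[
\deg f<U_1,\qquad\|f\|_1\le2HL,\qquad|f(\beta)|\le\beta^{-R^{10}U_1}.
\]
By (H2), at most $C\ell$ roots of $f$ have modulus at least $\sqrt\beta$. The other roots are at distance at least $\beta-\sqrt\beta$ from $\beta$. Factoring $f$, we see that the root $\eta$ nearest to $\beta$ satisfies
\begin{equation}\label{eq:approx}
|\beta-\eta|\le e^{-R^9U_1}.
\end{equation}
Put $d=\deg\eta<U_1$ and $m=\log M(\eta)$, so that $\frac12\log\beta\le m\le C\ell$. By (H4), distinct conjugates of $\eta$ are at least $e^{-CU_1\ell}$ apart. Together with \eqref{eq:approx}, this shows that $\eta$ is real.

\medskip\noindent\emph{Step 2: near collisions are exact at a larger scale.}
Now put $S=\lceil(m+2)/\log\beta\rceil+1\le C\ell$. There are at least $c\log R/\log S$ disjoint intervals $[U,2SU]$ with $U$ an integer in $[RU_1,R^2U_1]$, and all of them lie in $[U_1,2R^{10}U_1]$. Fix one with
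\begin{equation}\label{eq:meancost}
\text{mean cost of }[U,2SU]\ \le\ C\theta\log S.
\end{equation}
The numbers $U$ and $\eta$ satisfy the size conditions in the definition of structure. It remains to bound the number of values at $\eta$.

Let $f\in\Z[X]$ have degree less than $U$ and coefficients at most $2H$ in modulus. Since $d\le U/R$, (H3) gives
\begin{equation}\label{eq:liouville}
f(\eta)=0\qquad\text{or}\qquad|f(\eta)|\ge e^{-(m+1)U}.
\end{equation}
If $|f(\beta)|\le\beta^{-SU}$, then $|f(\eta)|\le2e^{-(m+2)U}$ by \eqref{eq:approx}, so $f(\eta)=0$. Consequently, when Lemma~\ref{lem:cluster} is applied with these $U$ and $S$, at least half of the polynomials take, between them, at most
\begin{equation}\label{eq:values}
\exp\bigl(C_1(U+|T|W\log S)\bigr)
\end{equation}
values at $\eta$.

\medskip\noindent\emph{Step 3: in case (II), $\theta m\le C$.}
Take $z=y$ and let $T$ be given by Lemma~\ref{lem:free}. Let $\cD$ be the set of $h\in\cH_w$ whose cost on $[U,2SU]$ is at most twice the mean. Distinct elements of $\cP(T,\cD)$ have distinct values at $\eta$. So \eqref{eq:meancost} and \eqref{eq:values} give
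\[
|T|\kappa\theta\ell/2-\log2\le C_1U+C|T|\theta\log^2S.
\]
Since $\log^2S=o(\ell)$, we get $|T|\theta\ell\le CU$. As $|T|\ge cUm/\ell$, this gives $\theta m\le C$.

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:meancost}, some $h_0\in\cH_w$ satisfies $\cE(h_0y;[U,2SU])\le C\theta\log S$. Suppose first that, with this constant,
\begin{equation}\label{eq:tiny}
CB_0^2\,\theta\log^2S\le1.
\end{equation}
Apply \eqref{eq:values} with $z=h_0y$, $\cD=[B_0]$, $T=T_U$ and $W=1/\log S$. At least half of $\cP(T_U,[B_0])$ takes at most $e^{2C_1U}\le B_0^{U/2}$ values at $\eta$. So $\beta$ is $(L,B_0)$-structured.

In case (I), inequality \eqref{eq:tiny} holds because $\theta=\ell^{-1/2}$ and $S\le C\ell$. In case (II), it holds by Step 3 as soon as $m$ exceeds a constant $m_0$, because $S\le Cm$.

Finally, suppose that $m\le m_0$. For fixed $B$ and large $L$, the values at $\eta$ of the polynomials in $\cP(T_U,[B])$ are real and at most $(2\beta)^U$ in modulus. By \eqref{eq:liouville}, distinct values differ by at least $e^{-(m_0+1)U}$. So there are at most $B^{U/2}$ values, provided that $B$ is large in terms of $\beta$ and $m_0$. \qed

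\section{Structured parameters}\label{sec:sparse}

\begin{prop}\label{prop:sparse}
Suppose that $\log\beta/\log b\notin\Q$, that $L$ is large, and that $\beta$ is $(L,B)$-structured for some $B\le B_*$. Let $\xi>0$. Among any $L$ consecutive integers there are at most $L/\ell$ integers $n$ such that
\begin{equation}\label{eq:cheap}
\cE\bigl(h_n\langle\xi b^n\rangle;[0,L]\bigr)\le\ell^2\qquad\text{for some integer }1\le h_n\le H.
\end{equation}
\end{prop}

For every other $n$, the left side of \eqref{eq:good} is at most $He^{-\kappa\ell^2}$. Hence Propositions~\ref{prop:structure} and~\ref{prop:sparse} together prove Theorem~\ref{thm:estimate} when $\log\beta/\log b\notin\Q$.

Throughout this section, $U$ and $\eta$ are as in the definition of structure, and $d=\deg\eta$. Note that $\eta\ge\sqrt\beta$ for large $L$.

\subsection{Properties of the approximant}

The polynomials vanishing at $\eta$ have long coefficient vectors, so we need one that is nearly orthogonal to many given vectors.

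\begin{lem}\label{lem:annihilator}
Given at most $L^2$ vectors $(\eps_u)_{u<U}$ with $\sum\eps_u^2\le\ell^{-2}$, there is a non-zero $Q=\sum_{u<U}q_uX^u\in\Z[X]$ with $|q_u|\le2B$ and $Q(\eta)=0$, such that $|\sum q_u\eps_u|<1$ for each of the vectors.
\end{lem}

\begin{proof}
Let $\cP\subseteq\cP(T_U,[B])$ be the set in the definition of structure. Choose $Q_1$ uniformly in $\cP$. Then choose $Q_2$ uniformly among the elements of $\cP$ with $Q_2(\eta)=Q_1(\eta)$, and put $Q=Q_1-Q_2$. The probability that $Q=0$ is the number of values divided by $|\cP|$, which is at most $2^{1-U}$.

Each $Q_i$ is uniform in $\cP$, so its law is at most twice the uniform law on $\cP(T_U,[B])$. Under the latter, the coefficients are independent, symmetric and bounded by $B$. By Hoeffding's inequality, each vector has $|\sum q_u\eps_u|\ge1$ with probability at most $8\exp(-\ell^2/(8B^2))$. A union bound finishes the proof.
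\end{proof}

In particular, $M(\eta)\le2BU$ by (H2). Put $\Theta=U\hgt(\eta)$. Since $d\le U/R$,
\begin{equation}\label{eq:Theta}
cR\le\Theta\le CU\ell.
\end{equation}

\begin{lem}\label{lem:independence}
There is $c_0>0$, independent of $L$, such that $\hgt(b^j\eta^a)\ge c_0j$ for all $j\ge1$ and $a\in\Z$.
\end{lem}

\begin{proof}
The leading and constant coefficients of the minimal polynomial of $\eta$ divide non-zero coefficients of $Q$. So the norm $\mathrm N\eta$ satisfies $|\log|\mathrm N\eta||\le\log2B$. For $0\ne\gamma\in\Q(\eta)$, the number $d\hgt(\gamma)$ is at least $|\log|\mathrm N\gamma||$ and at least $|\log|\gamma||$, where $\mathrm N$ is the norm from $\Q(\eta)$. Thus
\[
d\hgt(b^j\eta^a)\ge\max\Bigl(\bigl|dj\log b+a\log|\mathrm N\eta|\bigr|,\ |j\log b+a\log\eta|\Bigr).
\]
If $|a|\le dj\log b/(2\log2B)$, the first term is at least $\frac12dj\log b$. Otherwise the second term is at least $cdj$, provided that $d$ exceeds a constant $d_0$.

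Suppose that $d\le d_0$. The conjugates of $\eta$ have modulus at most $2B+1$, and its leading coefficient is at most $2B$. So $\eta$ belongs to a finite set independent of $L$, and therefore $\eta=\beta$ for large $L$. The height $\hgt(b^j\beta^a)$ is a weighted sum, over the places $v$, of the quantities $|j\log|b|_v+a\log|\beta|_v|$. This defines a seminorm of $(j,a)\in\R^2$. If it vanished at some $(j,a)\ne0$, a place above a prime factor of $b$ would give $a\ne0$ and $j/a\in\Q$. The given real embedding would then give $\log\beta/\log b\in\Q$. So the seminorm is a norm, and the claim follows.
\end{proof}

\subsection{Sparse expansions}

A \emph{block} is an integer Laurent polynomial $f$ whose exponents lie among $U$ consecutive integers and which satisfies $\|f\|_1\le e^\Theta$. The \emph{weight} of $\zeta\in\Q(\eta)$ is the least number of blocks whose values at $\eta$ add up to $\zeta$, or $\infty$ if there is no such sum. Put
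\[
w=\ell^5,\qquad J=\lfloor R\Theta\rfloor .
\]

\begin{lem}\label{lem:expansion}
Let $\cN$ be a non-empty set of integers satisfying \eqref{eq:cheap}, contained in an interval of $J$ integers. There is $\alpha\in\Q(\eta)\setminus\{0\}$ such that $h_nb^n\alpha$ has weight at most $w$ for every $n\in\cN$.
\end{lem}

\begin{proof}
Let $n_*=\min\cN$, $z_n=h_nb^{n-n_*}\langle\xi b^{n_*}\rangle$ and $\Lambda=R^3U\le L/R$. By \eqref{eq:Theta}, $J=o(\Lambda)$. We have $z_n=h_n\langle\xi b^n\rangle\beta^{e_n}$ with $0\le e_n\le CJ$. So \eqref{eq:cheap} gives $\cE(z_n;(-\infty,\Lambda+U])\le\ell^2+C\ell$, where $C\ell$ accounts for the negative powers of $\beta$.

For $|i|\le2\Lambda$ we have $|z_n\eta^i-z_n\beta^i|\le e^{C\Lambda-R^4U}\le1/L$. For $i<-2\Lambda$, the numbers $z_n\eta^i$ have sum $o(1)$. Write $z_n\eta^i=K_{n,i}+\eps_{n,i}$ with $K_{n,i}\in\Z$ and $|\eps_{n,i}|\le1/2$. Then
\begin{equation}\label{eq:etacost}
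\sum_{i\le\Lambda+U}\eps_{n,i}^2\le3\ell^2,\qquad K_{n,i}=0\quad\text{for }i\le-\Lambda.
\end{equation}

\medskip\noindent\emph{A sparse integer sequence.}
Apply Lemma~\ref{lem:annihilator} to those vectors $(\eps_{n,i+u})_{u<U}$, with $n\in\cN$ and $-2\Lambda\le i\le\Lambda$, whose squared length is at most $\ell^{-2}$. For a sequence $K=(K_i)_{i\in\Z}$, put $s_i(K)=\sum_uq_uK_{i+u}$. Since $Q(\eta)=0$,
\[
s_i(K_n)=-\sum_uq_u\eps_{n,i+u}.
\]
This is an integer of modulus at most $BU$, and it vanishes for $i<-2\Lambda$. For $i\le\Lambda$, it also vanishes unless $\sum_{u<U}\eps_{n,i+u}^2>\ell^{-2}$.

Partition $\Z$ into intervals of $U$ integers. By \eqref{eq:etacost}, at most $6\ell^4$ of them contribute more than $\ell^{-2}/2$ to the sum there. Hence
\begin{equation}\label{eq:support}
\{i\le\Lambda:s_i(K_n)\ne0\}\text{ is covered by at most }12\ell^4\le w\text{ of these intervals.}
\end{equation}

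\medskip\noindent\emph{Recovering $z_n$.}
Let $k$ be the multiplicity of $\eta$ as a root of $Q$. By (H2), $k\le C\ell$. For a sequence $K$ that vanishes for all sufficiently negative $i$, define
\[
\pi_t(K)=\sum_{i\le t}\binom{-i}{k-1}s_i(K)\,\eta^{-i}.
\]
We have $\sum_is_i(K)X^{-i}=Q(X)\sum_iK_iX^{-i}$. When this series converges near $\eta$, the number $\pi_\infty(K)$ is $\eta^{k-1}$ times its Taylor coefficient of order $k-1$ at $\eta$. This has two consequences.

First, $\pi_\infty(K)=0$ if $K$ is finitely supported. Apply this to the sequence $K'$ obtained from a given $K$ by setting $K_i'=0$ for $i\ge t+U$. We get
\begin{equation}\label{eq:boundary}
\pi_t(K)=-\sum_{t<i<t+U}\binom{-i}{k-1}s_i(K')\,\eta^{-i}.
\end{equation}

Second, for $|X|>\eta$, the series $\sum_iK_{n,i}X^{-i}$ equals $z_nX/(X-\eta)$ plus a function analytic in $|X|>1$. The series $\sum_is_i(K_n)X^{-i}$ converges in $|X|>1$. By analytic continuation,
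\[
\pi_\infty(K_n)=z_n\eta^k\,Q^{(k)}(\eta)/k!.
\]
By (H3), this has modulus at least $e^{-CU\ell^2}$. For $\Lambda/2\le t\le\Lambda$, the tail of the series satisfies $|\pi_\infty(K_n)-\pi_t(K_n)|\le e^{C\ell^2}\eta^{-t}$, which is smaller. So $\pi_t(K_n)\ne0$ for these $t$.

\medskip\noindent\emph{Exact proportionality.}
By \eqref{eq:support}, there is an interval $\Gamma\subseteq[\Lambda/2,\Lambda]$ of length at least $\Lambda/(4w)$ on which $s_i(K_{n_*})$ vanishes. So $\pi_t(K_{n_*})$ is constant and non-zero for $t\in\Gamma$. Write this constant as $h_{n_*}b^{n_*}\alpha$.

Fix $n\in\cN$. By \eqref{eq:support} again, $s_i(K_n)$ vanishes on some $[t,t']\subseteq\Gamma$ with $t'-t\ge\Lambda/(10w^2)$. Consider the integer sequence
\[
K^*=h_{n_*}K_n-h_nb^{n-n_*}K_{n_*}.
\]
Since $h_{n_*}z_n=h_nb^{n-n_*}z_{n_*}$, all its entries are at most $Hb^J$ in modulus. Also $\pi_t(K^*)=\pi_{t'}(K^*)$. By \eqref{eq:boundary}, the two sides are the values at $\eta$ of two integer Laurent polynomials, each with $\|\cdot\|_1\le e^{C\ell^2+CJ}$. Their exponents are separated by a gap of length at least $t'-t-U\ge R^2U$.

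By \eqref{eq:Theta}, $R^2U\hgt(\eta)=R^2\Theta$ is much larger than $\ell^2+J$. So Lemma~\ref{lem:gap} gives $\pi_t(K^*)=0$, that is, $\pi_t(K_n)=h_nb^n\alpha$. Finally, by \eqref{eq:support}, $\pi_t(K_n)$ is the sum of the values at $\eta$ of at most $w$ blocks. Indeed, the piece coming from each interval has $\|\cdot\|_1\le e^{C\ell^2}\le e^\Theta$.
\end{proof}

\subsection{Branching}

We now show that such expansions cannot exist for many $n$. The idea is that multiplication by powers of $b$ forces an expansion to spread out. It then splits at a gap into two independent pieces, and each piece must spread out in turn.

A \emph{configuration of type $(J_0,\delta,v)$} consists of an interval of $J_0\ge1$ integers, a subset $\cN$ with at least $\delta J_0$ elements, positive integers $h_n\le e^\Theta$, and $\alpha\ne0$, such that $h_nb^n\alpha$ has weight at most $v$ for all $n\in\cN$.

\begin{lem}\label{lem:branch}
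Suppose that there is a configuration of type $(J_0,\delta,v)$ with $J_0\ge w^8\Theta$, $\delta\ge w^{-4}$ and $v\le w$. Then there is one of type $(J_1,\delta/8,v/2)$, where $J_1=\lfloor J_0/w^7\rfloor$.
\end{lem}

\begin{proof}
For each $n\in\cN$, fix a representation of $h_nb^n\alpha$ by the least possible number of blocks, and let $Z_n$ be their sum. By minimality, no non-empty subfamily of these blocks has sum vanishing at $\eta$. Put
\[
Y=\frac{c_0\delta J_0}{20\hgt(\eta)}\ge\frac{c_0}{20}w^4U.
\]
Call $n$ \emph{narrow} if all exponents of its blocks lie in an interval of length $Y$, and \emph{wide} otherwise.

If $n$ is narrow, then by (H1), $h_nb^n\alpha$ is a power of $\eta$ times a number of height at most $Y\hgt(\eta)+\Theta+\log w$. If $n>n'$ are both narrow, take the quotient of the two numbers and apply Lemma~\ref{lem:independence}. This gives
\[
c_0(n-n')\le2Y\hgt(\eta)+3\Theta+2\log w\le3Y\hgt(\eta).
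\]
So $n-n'\le3\delta J_0/20$, and at least $\delta J_0/2$ elements of $\cN$ are wide. The original interval is covered by at most $2J_0/J_1$ intervals of $J_1$ integers. One of them, $I'$, contains at least $\delta J_1/4$ wide elements. Fix a wide $n_0\in\cN\cap I'$.

The blocks of $Z_{n_0}$ leave a gap $\Gamma$, with blocks on both sides of it, of length at least $(Y-wU)/w\ge Y/(2w)$. Split $Z_{n_0}=Z_{n_0}^-+Z_{n_0}^+$ at this gap and put
\[
\alpha^\pm=\frac{Z_{n_0}^\pm(\eta)}{h_{n_0}b^{n_0}}\ne0.
\]
Let $n\in\cN\cap I'$. The interval $\Gamma$ contains a subinterval of length at least $Y/(4w^2)$ such that every block of $Z_n$ lies entirely on one side of it. Split $Z_n=Z_n^-+Z_n^+$ accordingly. With $n_*=\min I'$, the Laurent polynomial
\[
f=h_{n_0}b^{n_0-n_*}Z_n-h_nb^{n-n_*}Z_{n_0}
\]
vanishes at $\eta$. Moreover, since $w$ is large,
\[
\log\|f\|_1\le J_1\log b+2\Theta+\log2w\le\frac{CJ_0}{w^7}<\frac{c_0J_0}{80w^6}\le\frac{Y}{4w^2}\hgt(\eta).
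\]
Lemma~\ref{lem:gap} now gives $Z_n^\pm(\eta)=h_nb^n\alpha^\pm$.

Thus the weights of $h_nb^n\alpha^-$ and $h_nb^n\alpha^+$ add up to at most $v$. For one of the two signs, the weight is at most $v/2$ for at least half of the $n\in\cN\cap I'$. This is the required configuration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Suppose that some interval of $J$ integers contains at least $J/w$ integers satisfying \eqref{eq:cheap}. Lemma~\ref{lem:expansion} then gives a configuration of type $(J,1/w,w)$. Let $r=\lfloor\log_2w\rfloor+1$. We have
\[
w^{8r}=\exp\bigl(O(\log^2\ell)\bigr)\le R/2\le J/\Theta
\qquad\text{and}\qquad 8^{-(r-1)}w^{-1}\ge w^{-4}.
\]
Each application of Lemma~\ref{lem:branch} divides the length by at most $w^8$, so the lemma can be applied $r$ times. The result is a non-zero number of weight at most $w/2^r<1$, which is impossible.

Hence every interval of $J$ integers contains fewer than $J/w$ such $n$. Since $J\le L$, an interval of $L$ integers contains at most $2L/w\le L/\ell$ of them.
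\end{proof}

\section{Roots of integers}\label{sec:roots}

It remains to treat non-integer $\beta$ with $\log\beta/\log b\in\Q$. Then $\beta^q=a$ for some integers $a,q\ge2$, and $\beta$ is irrational. The following proposition therefore completes the proof of Theorem~\ref{thm:estimate}.

\begin{prop}
For such $\beta$ and all large $L$, inequality \eqref{eq:good} holds for every $y\in[1,\beta)$.
\end{prop}

\begin{proof}
Call an integer $t$ \emph{active} for $z$ if $\|za^t\|\ge1/(2a)$. If $t$ is not active, then passing from $za^t$ to $za^{t+1}$ multiplies the signed distance to $\Z$ by $a$. So a run of $j$ inactive indices starting at $t$ forces $\|za^t\|\le a^{-j}$. The numbers $z$ and $z\beta$ together have at most $4a^2\cE(z;[0,L])$ active indices in $[0,L/(2q)]$.

\medskip\noindent\emph{Every $h$ has cost at least $c\ell$.}
This is a known Liouville argument (compare \cite{BS,VY}). Let $z\in[1,\beta H]$ and let $t\ge\sqrt L$ be an integer. We claim that $[t,3qt]$ contains an index active for $z$ or for $z\beta$. Otherwise the nearest integers $K,K'$ to $za^t$ and $z\beta a^t$ would satisfy
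\[
0<|\beta K-K'|\le(\beta+1)a^{-(3q-1)t},\qquad K+K'\le a^{2t},
\]
contradicting (H3). Hence $\cE(hy;[0,L])\ge c\ell$ for all $1\le h\le H$.

\medskip\noindent\emph{Few $h$ have cost at most $\ell^{3/2}$.}
Let $\cH$ be the set of these $h$, and suppose that it contains an element $h_0$. Put $\Gamma=\lceil\ell^3\rceil$. Choose $r\ge c\ell$ disjoint intervals $[t_0,7qt_0]$ inside $[\sqrt L,L/(2q)]$.

For each of them, there is $\sigma\in\{0,1\}$ such that $h_0y\beta^\sigma$ has an active index in $[2t_0,6qt_0]$. Move down from it to the previous active index for as long as that index is within distance $2\Gamma$. There are at most $C\ell^{3/2}$ moves. We reach an active index $t$ preceded by $2\Gamma$ inactive ones, with $[t-2\Gamma,t+\Gamma]\subseteq[t_0,7qt_0]$. Thus
\[
h_0y\beta^\sigma a^{t-2\Gamma}=K+\delta a^{-2\Gamma},\qquad K\in\Z,\quad\frac1{2a}\le|\delta|\le\frac12.
\]
For $h\in\cH$ and $i\ge-2\Gamma$, it follows that
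\[
hy\beta^\sigma a^{t+i}=\frac{hK}{h_0}a^{2\Gamma+i}+\frac{h\delta}{h_0}a^i.
\]
The number $hy\beta^\sigma$ has a run of at least $c\ell^{3/2}$ inactive indices inside $[t-2\Gamma,t-\Gamma)$. At the start of this run, the first term on the right is within $a^{-c\ell^{3/2}}+Ha^{-\Gamma}<1/h_0$ of an integer. So it is an integer, and it remains one for all larger $i$. Hence
\[
\|hy\beta^\sigma a^{t+i}\|=\|(h\delta/h_0)a^i\|\qquad\text{for }|i|\le\Gamma.
\]

For each $h\in\cH$, at least one of the $r$ windows satisfies $\sum_{|i|\le\Gamma}\|(h\delta/h_0)a^i\|^2\le\ell^{3/2}/r\le C\ell^{1/2}$. Fix a window, and apply Lemma~\ref{lem:EK} with $a$ in place of $\beta$, $Z=1$ and $\rho=1/\Gamma$. The corresponding numbers $h\delta/h_0$ lie in at most $\exp(C\ell^{1/2}\log\ell)$ intervals of length $a^{-\Gamma}$. These numbers are $1/(2aH)$-separated, so each interval contains at most one. Summing over the windows gives $|\cH|\le\exp(\ell^{2/3})$.

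The left side of \eqref{eq:good} is therefore at most $\exp(\ell^{2/3}-\kappa c\ell)+H\exp(-\kappa\ell^{3/2})$, which proves the proposition.
\end{proof}

\end{document}
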